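\documentclass[letterpaper,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cond}{\,|\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\vspace{2mm}\noindent\emph{#1}\quad}

\title{The Capacity Region of the Three-User\\ Linear Deterministic Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity region of the binary linear deterministic interference channel with three user pairs is established for all values of its nine link strengths. The region is described by an explicit linear program whose size is polynomial in the number of signal levels, and it is achieved by zero-error linear codes. The key to the converse is to decompose arbitrary codes, linear or not, into weighted chains of aligned signal levels. A simpler formula is shown to hold for any number of user pairs when no chain links a sender's level to its image at the intended receiver. Finally, the sum capacity of the cyclically symmetric channel of Bandemer, Vazquez-Vilar, and El Gamal is found in closed form, including the parameter range that had been left open.
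\end{abstract}

\section{Introduction}
A receiver in a network of three user pairs is affected by the other two senders only through the sum of their signals. Those senders can make the sum small by aligning their codes. Each sender, however, must align with a different partner at each of two receivers, and must remain distinguishable at its own.

The standard setting for studying this conflict without noise is the linear deterministic model of Avestimehr, Diggavi, and Tse~\cite{ADT}. For two user pairs, its capacity region follows from the work of El Gamal and Costa~\cite{EC} and approximates that of the Gaussian channel~\cite{BT}. For more user pairs, results are available in special cases, such as the many-to-one and one-to-many channels~\cite{BPT}, the fully symmetric channel~\cite{JV}, and part of a cyclically symmetric family~\cite{BVE}. Related Gaussian results likewise restrict the link strengths, e.g.,~\cite{Geng,Chen}. Bandemer and El Gamal~\cite{BE} derived an inner bound for a larger class of deterministic channels by letting each receiver decode the combined interference. They asked what more elaborate schemes can achieve in the linear model, and pointed in particular to the unresolved range of~\cite{BVE}.

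This paper determines the capacity region of the model for three user pairs. The channel is specified by integers $N_{lk}\ge0$, the strength of the link from sender $l$ to receiver $k$. Let $N=\max N_{lk}$. Sender $l$ transmits bits $X_{l,0},\dots,X_{l,N-1}$, the most significant first, and we set $X_{l,t}=0$ for all other $t$. Receiver $k$ observes
\begin{align}
Y_{k,u}&=X_{k,N_{kk}-u}+S_{k,u},\quad u\in[1:N],\quad\text{where}\label{eq:channel}\\
S_{k,u}&=\sum_{l\ne k}X_{l,N_{lk}-u}\notag
\end{align}
is the combined interference and addition is in $\F$. Thus $t$ measures depth below the sender's top level, and $u$ measures height above the receiver's noise floor. Each sender has an independent message for its own receiver. Codes, achievable rates, and the capacity region are defined as in~\cite{EK}.

The main result is a linear program for the capacity region. Its variables are weights on \emph{chains}, which are sets of input levels connected through collisions at unintended receivers. No symmetry or genericity is assumed. This matters because the channel has no coefficients that could be taken to be generic, in contrast to~\cite{CJ,NM}. The capacity indeed depends on divisibility relations among the link strengths, much as Gaussian degrees of freedom drop at rational gains~\cite{EO}.

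The key observation is that arbitrary codes can be assigned chain weights. We arrange independent copies of the three codewords in an infinite row and measure how much uncertainty remains in one copy when a run of neighboring sums is revealed. Second differences of these entropies give signed weights, which a conditional independence property allows us to make nonnegative.

Several ingredients come from earlier work. Alignment chains were used for multiple-antenna channels in~\cite{WGJ,BCT}, and chains that lead from a message back to its own receiver give the conflict-distance bounds of~\cite{MCJ,Jafar}. Independent copies are a standard tool for entropies of sums~\cite{Ruzsa,Tao}, and second differences over intervals define persistence diagrams~\cite{CEH}. Our encoders create a random triangular structure similar to the one that the channel supplies in~\cite{NM}.

Section~\ref{sec:main} states and discusses the results. Sections~\ref{sec:ach} and~\ref{sec:conv} establish the capacity region, and Sections~\ref{sec:nonres} and~\ref{sec:cyc} prove the other two theorems. Section~\ref{sec:final} discusses what remains open. One lemma is proved in the Appendix.

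\section{Summary of main results}\label{sec:main}

\subsection*{Capacity region for three user pairs}
The \emph{cross graph} has as vertices the input levels $(l,t)$, $t\ge0$, and the output levels $[k,u]$, $u\in[1:N]$. It joins $(l,t)$ to $[k,u]$ when $l\ne k$ and $t+u=N_{lk}$. Two input levels \emph{collide} if they have a common neighbor. Every set of input levels splits into connected components under the collision relation. A \emph{chain} is a nonempty connected set of input levels of depth less than $N$. For a chain $A$ and $j\ge0$, let $A+j=\{(l,t+j):(l,t)\in A\}$. This set may have several components, because collisions disappear when they sink below the noise floor.

Consider a member $(k,t)$ of $A$ and a level $u=N_{kk}-t-j\ge1$ with $j\ge0$. The member is \emph{exposed at level $u$} if the component of $(k,t+j)$ in $A+j$ is not adjacent to $[k,u]$. A member exposed at level $u$ is exposed at all levels in $[1:u]$. For $x\in[0:N]$, define
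\begin{align*}
s_k(A,x)&=\text{number of levels $[k,u]$ with $u\le x$ that are adjacent to $A$},\\
v_k(A,x)&=\text{number of members $(k,t)$ of $A$ that are exposed at level $x+1$}.
\end{align*}

\begin{thm}[Capacity region]\label{thm:main}
The capacity region of the channel~\eqref{eq:channel} with three user pairs is the set of nonnegative triples $(R_1,R_2,R_3)$ for which there exist chain weights $\lambda_A\ge0$ such that
\begin{equation}\label{eq:region}
R_k+\sum_A\lambda_A\,s_k(A,x)\le x+\sum_A\lambda_A\,v_k(A,x)
\end{equation}
for all $k\in\{1,2,3\}$ and $x\in[0:N]$. Every point of the region is a limit of rates of zero-error linear codes.
\end{thm}
The proof is given in Sections~\ref{sec:ach} and~\ref{sec:conv}.

Inequality~\eqref{eq:region} says that the lowest $x$ levels of receiver $k$ must hold the interference that starts there, together with any desired information that is not exposed higher up. Since every vertex of the cross graph has degree at most two, there are $O(N^2)$ chains. The capacity region is therefore a rational polytope, and any weighted sum capacity with rational weights can be computed exactly in time polynomial in $N$ and the size of the weights.

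\subsection*{Capacity region without resonance}
The definitions above apply to any number $K$ of user pairs. Call user $k$ \emph{resonant} if, for some $t$, the cross graph contains a path from $(k,t)$ to $[k,N_{kk}-t]$. Without resonance, one variable per input level suffices.

\begin{thm}\label{thm:nonres}
If none of the $K$ users is resonant, the capacity region is the set of nonnegative $(R_1,\dots,R_K)$ such that
\begin{equation}\label{eq:nonres}
R_k+\sum_{u=1}^{x}\max_{l\ne k}a_l(N_{lk}-u)\le x+\sum_{u=x+1}^{N}a_k(N_{kk}-u)
\end{equation}
for all $k$ and $x\in[0:N]$, for some $a_l(t)\in[0,1]$ with $a_l(t)=0$ for $t<0$.
\end{thm}
The proof is given in Section~\ref{sec:nonres}.

For example, the theorem gives the entire capacity region of the symmetric channel of~\cite{JV} whenever the direct and cross strengths differ. For $K=3$, read user indices modulo $3$ and let
\[
\delta=N_{12}+N_{23}+N_{31}-N_{21}-N_{32}-N_{13}.
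\]
We show in Section~\ref{sec:conv} that user $k$ can be resonant only if
\begin{equation}\label{eq:div}
N_{kk}+N_{k+1,k+2}-N_{k,k+2}-N_{k+1,k}\in\delta\mathbb Z.
\end{equation}
The following example shows that resonance can cost a constant fraction of the capacity.

\subsubsection*{Resonant channel example}
Let $N_{ll}=L$, $N_{l,l+1}=L+j$, and $N_{l,l-1}=L+j+1=N$, where $L\ge j\ge1$. Collisions link $(l,t)$ to $(l-1,t+1)$. If $j\not\equiv1\pmod 3$, no user is resonant, and $a_l(t)=1/2$ achieves the sum rate $3L/2$. If $j\equiv1\pmod3$, however, the sum capacity is
\[
\frac{3j}{2j+1}\,(L+j+1).
\]
To see this, note that $(k,t)$ is never exposed if its chain contains $(k-j,t+j)$. Hence $V=\sum_kv_k(A,0)\le j$. Exposed members have two neighbors each and lie on a path, so $\sum_ks_k(A,N)\ge V+1$ when $V>0$. Adding $j+1$ times~\eqref{eq:region} at $x=0$ to $j$ times~\eqref{eq:region} at $x=N$, and summing over $k$, gives the upper bound. It is met by putting weight $N/(2j+1)$ on each of the three chains with depths $0,\dots,j-1$. Thus for $j=1,4,7,\dots$, the capacity per user and level tends to $1/3,\,4/9,\,7/15,\dots$ as $L\to\infty$.

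\subsection*{Sum capacity of the cyclically symmetric channel}
Let $N_{ll}=L$, $N_{l,l+1}=L+p$, and $N_{l,l-1}=L-m$, where $p,m\in[0:L]$ and $c=p+m>0$. In the notation of~\cite{BVE,BE}, $\alpha=1+p/L\in[1,2]$ and $\beta=1-m/L\in[0,1]$. The senders in those papers have only their top $L$ input levels. Write $L=Jc+e$ with integers $J\ge0$ and $0<e\le c$.

\begin{thm}\label{thm:cyc}
With either $N$ or $L$ input levels per sender, the sum capacity of the cyclically symmetric channel is $\frac32(L+g)$, where
\[
g=\min\Bigl\{p,\ m,\ |L-2m|,\ e,\ c-e,\ \tfrac12\bigl(p+|e+p-m|\bigr)\Bigr\}.
\]
\end{thm}
The proof is given in Section~\ref{sec:cyc}.

For instance, $(L,p,m)=(7,1,2)$ has sum capacity $45/4$. Because of the remainder $e$, the normalized sum capacity has infinitely many linear pieces, which accumulate at $(\alpha,\beta)=(1,1)$. At that point the three outputs coincide and the sum capacity is $L$.

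\begin{remark}
A block of $n$ channel uses is a single use of the channel with strengths $nN_{lk}$. As the strengths are scaled up at fixed $(\alpha,\beta)$, single-letter inputs with interference treated as noise therefore approach the normalized capacity. In this limit, both of the inner bounds compared in~\cite[Remark~1]{BE} have the sum rate given by Theorem~\ref{thm:cyc}.
\end{remark}

\section{Proof of achievability}\label{sec:ach}
We begin with a packing lemma, whose proof is in the Appendix. A \emph{symbolic vector} is indexed by the levels $[1:N]$ and has as entries $\F$-linear forms in some variables. Substituting bits for the variables gives an \emph{instance}. The \emph{leading level} of a nonzero vector is the highest level at which it is nonzero.

\begin{lemma}[Packing lemma for windows]\label{lem:pack}
Let $\mathcal F_1,\dots,\mathcal F_r$ be finite ordered lists of symbolic vectors, with weights $\lambda_1,\dots,\lambda_r\ge0$. Let each listed vector $z$ have a nonempty window $W(z)\subseteq[1:N]$. Assume the following.
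\begin{itemize}
\item[(a)] If a nonempty sublist of $\mathcal F_i$ ends with $z$, then each $u\in W(z)$ is the leading level of some instance of the sum of the sublist.
\item[(b)] For every $Z\subseteq[1:N]$, $\sum_i\lambda_i\,|\{z\in\mathcal F_i:W(z)\subseteq Z\}|\le|Z|$.
\end{itemize}
Fix $\eps\in(0,1)$ and take $\lfloor(1-\eps)n\lambda_i\rfloor$ copies of $\mathcal F_i$. Substitute independent uniform elements of $\F^n$ for the variables, independently for each copy. Then the resulting vectors in $(\F^n)^N$ are linearly independent with probability tending to one as $n\to\infty$.
\end{lemma}

We now show that~\eqref{eq:region} is achievable. The argument holds for any number of user pairs. Fix rates and weights that satisfy~\eqref{eq:region}, and write
\[
s_k(x)=\sum_A\lambda_As_k(A,x),\qquad v_k(x)=\sum_A\lambda_Av_k(A,x).
\]
Let $x_k\in[0:N]$ maximize $s_k(x)-x$. Then $s_k(x_k)\ge x_k$, and hence $R_k\le v_k(x_k)$. The lowest $x_k$ levels are saturated by interference, in the sense of~\cite{BE}.

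Rank the chain members of user $k$ by the highest level at which they are exposed. Going down this ranking, declare members \emph{active} until their total weight is $R_k$, splitting a chain into identical chains of smaller weight where necessary. All active members of user $k$ are exposed at level $x_k+1$.

\step{Codebook generation.}
Take $\lfloor(1-\eps)n\lambda_A\rfloor$ copies of each chain $A$. For each copy, each $j\in[0:N-1]$, and each component $C$ of $A+j$, draw an independent uniform $\theta(j,C)\in\F^n$. For $a=(l,t)\in A$, let $C_j(a)$ be the component that contains $(l,t+j)$. The \emph{signature} of $a$ is the input block of sender $l$ that carries $\theta(j,C_j(a))$ at depth $t+j$, for $0\le j<N-t$, and zero elsewhere.

\step{Encoding.}
Each active member of each copy carries one message bit. A sender transmits the sum of the signatures whose bits equal one. The rate of user $k$ tends to $(1-\eps)R_k$.

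\step{Decoding.}
Receiver $k$ sets its lowest $x_k$ levels to zero. Consider one copy of a chain $A$ and a level $u_0>x_k$. If $a'\in A$ is adjacent to $[k,u_0]$, its signature is received as $\theta(j,C_j(a'))$ at each retained level $u_0-j$. Any other member adjacent to $[k,u_0]$ gives the same received vector, because the two translates collide at $[k,u_0-j]$. We call this the \emph{interference vector} with origin $u_0$.

If $a=(k,N_{kk}-u_0)$ is an active member of $A$, its signature is received as $\theta(j,C_j(a))$ at level $u_0-j$. Subtract from it the interference vector of the same copy and origin, if there is one, and call the result the \emph{desired vector} with origin $u_0$. As a symbolic vector, it is nonzero at exactly those retained levels at which $a$ is exposed.

The retained output is a linear combination of desired and interference vectors, in which the desired vectors have the message bits as coefficients. If all these vectors are linearly independent, the receiver recovers its message without error.

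\step{Analysis of the probability of error.}
Apply Lemma~\ref{lem:pack} with one list per chain, ordered by increasing leading level. A vector with leading level $x$ is given the window $[x_k+1:x]$.

To verify (b), it suffices to consider $Z=[x_k+1:x]$. The weight of the vectors with leading level at most $x$ is
\[
s_k(x)-s_k(x_k)+\max\{0,R_k-v_k(x)\}.
\]
If $R_k\le v_k(x)$, this is at most $x-x_k$ by the choice of $x_k$. Otherwise it is at most $x-x_k$ by~\eqref{eq:region} and $s_k(x_k)\ge x_k$.

To verify (a), take a sublist whose highest leading level is $x$, and group its vectors by origin. A group consists of an interference vector, a desired vector, or both. In the last case their sum is the received signature of $a$. In every case, the sum of the group is a nonzero form at all retained levels up to the highest leading level in the group. At level $u$, the group with origin $u_0$ involves only variables $\theta(j,\cdot)$ with $j=u_0-u$, so different groups do not cancel.

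Let $j(u)$ be the largest index $j$ that occurs at level $u\in[x_k+1:x]$. A group present at level $u$ is present at all lower retained levels, so $j(u)$ increases strictly as $u$ decreases. Each level therefore contains a variable that is absent from all higher levels. Consequently every vector supported on $[x_k+1:x]$ is an instance, which gives (a).

By the lemma and the union bound over receivers, a zero-error linear code exists for all large $n$. Letting $\eps\to0$ completes the proof.\hfill\IEEEQED

\section{Proof of the converse}\label{sec:conv}
In this section $K=3$, and each entry of a signal is a block in $\F^n$. A superscript $>x$ denotes the part of a signal at heights greater than $x$.

\begin{lemma}[Chain decomposition]\label{lem:dec}
For any independent inputs $X_1,X_2,X_3$, there exist weights $\lambda_A\ge0$ such that, for all $k$ and $x\in[0:N]$,
\begin{align}
\sum_A\lambda_As_k(A,x)&\le H(S_k\cond S_k^{>x}),\label{eq:decS}\\
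\sum_A\lambda_Av_k(A,x)&\ge I(X_k;Y_k^{>x}).\label{eq:decV}
\end{align}
\end{lemma}

The lemma implies the converse. By Fano's inequality, a sequence of codes with vanishing probability of error satisfies, for some $\eps_n\to0$,
\begin{align}
n(R_k-\eps_n)&\le H(Y_k)-H(S_k)\notag\\
&\le nx+H(Y_k^{>x})-H(S_k^{>x})-H(S_k\cond S_k^{>x})\notag\\
&=nx+I(X_k;Y_k^{>x})-H(S_k\cond S_k^{>x}).\label{eq:fano}
\end{align}
Hence the numbers $R_k-\eps_n$ satisfy~\eqref{eq:region} with weights $\lambda_A/n$. The projection of a polyhedron is closed, so $(R_1,R_2,R_3)$ lies in the region. The rest of the section proves the lemma.

\step{Unrolling the cross graph.}
Assign \emph{position} $i\in\mathbb Z$ to sender $i$, and \emph{gap} $i$, which lies between positions $i$ and $i+1$, to receiver $i+2$. Choose integer ceilings $P_i$ and floors $f_i$ with
\[
P_i-f_i=N_{i,i+2},\qquad P_{i+1}-f_i=N_{i+1,i+2}.
\]
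Then $P_{i+3}=P_i+\delta$ and $f_{i+3}=f_i+\delta$. Position $i$ at height $h\le P_i$ represents the input level $(i,P_i-h)$. Gap $i$ at height $h>f_i$ represents the output level $[i+2,h-f_i]$. The representatives of a level form one orbit of the translation $(i,h)\mapsto(i+3,h+\delta)$, and paths of the cross graph lift to horizontal paths.

If position $i$ belongs to sender $k$, its direct link carries height $h$ to level $h-o$, where $o=P_i-N_{kk}$. Resonance thus requires $f_r=o$ for some gap $r\equiv i+1\pmod3$. This is condition~\eqref{eq:div}.

For an interval $B=[a:b]$ of positions, let
\[
F(B)=\max_{a\le i<b}f_i,\qquad P(B)=\min_{i\in B}P_i,
\]
with $F(B)=-\infty$ if $a=b$. Set $T=\infty$ if $\delta\ne0$, and $T=\max_if_i$ if $\delta=0$. A \emph{segment} is a pair $(B,h)$ with $F(B)<h\le\min\{P(B),T\}$. It represents a chain.

Segments have bounded length. If $\delta\ne0$, this is because $F(B)-P(B)\to\infty$ with the length of $B$. If $\delta=0$, it is because every third gap has floor $T$. Moreover, the positions of a segment and the gaps adjacent to it at heights above their floors represent distinct levels. If $\delta\ne0$, this holds because translation changes the height. If $\delta=0$, it holds because the segment lies between two consecutive translates of a gap with floor $T$.

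Consequently, translation-invariant segment weights define chain weights, each orbit being counted once. The weight of the chains that contain, or are adjacent to, a given level can then be computed at any one representative of that level.

\step{Signed weights.}
Let $\xi_i$, $i\in\mathbb Z$, be mutually independent, with $\xi_i$ distributed as the input of sender $i$. Index it by height, so that $\xi_{i,h}$ is the entry of depth $P_i-h$. Then
\[
\sigma_i=(\xi_i+\xi_{i+1})^{>f_i}
\]
is distributed as $S_{i+2}$. For $B=[a:b]$, write $\sigma_B=(\sigma_a,\dots,\sigma_{b-1})$ and define
\[
\gamma_h(B)=\begin{cases}H(\xi_{i,h}\cond\xi_i^{>h},\sigma_B),&h>F(B),\\0,&h\le F(B),\end{cases}
\]
where $i\in B$. The choice of $i$ is immaterial, since $\sigma_B$ determines all differences between the signals in $B$ above $F(B)$. In particular, $\gamma_h(B)=0$ for $h>P(B)$.

Let $B^-$, $B^+$, and $B^\pm$ extend $B$ by one position to the left, to the right, and on both sides. For $h\le T$, set
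\[
\mu_h(B)=\gamma_h(B)-\gamma_h(B^-)-\gamma_h(B^+)+\gamma_h(B^\pm).
\]
These numbers vanish unless $(B,h)$ is a segment whose members have depth less than $N$. Telescoping in both endpoints gives
\begin{equation}\label{eq:mobius}
\sum_{B\supseteq B'}\mu_h(B)=\gamma_h(B').
\end{equation}

Let $G=F(B^\pm)$. If $h\le G$, then $\gamma_h(B^\pm)$ and at least one of $\gamma_h(B^-)$, $\gamma_h(B^+)$ vanish, and the other is at most $\gamma_h(B)$. So $\mu_h(B)\ge0$ for $h\le G$.

Above $G$, individual weights may be negative, but their partial sums are not. For $G<y\le T$, let $Z=(\xi_{a,h})_{G<h\le y}$ and $W=(\xi_a^{>y},\sigma_B)$. By the chain rule,
\begin{align}
\sum_{G<h\le y}\mu_h(B)&=I(Z;\sigma_{a-1}\cond W)-I(Z;\sigma_{a-1}\cond W,\sigma_b)\notag\\
&=I(\sigma_{a-1};\sigma_b\cond W)-I(\sigma_{a-1};\sigma_b\cond W,Z).\label{eq:partial}
\end{align}
We claim that the last term is zero. Knowing $(W,Z)$ is equivalent to knowing $\sigma_B$ and all $\xi_i^{>G}$, $i\in B$. Choose $r\in[a-1:b]$ with $f_r=G$.

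If $a\le r<b$, then $\sigma_r$ is redundant in this conditioning. What remains is a function of $(\xi_i)_{i\le r}$ together with a function of $(\xi_i)_{i>r}$. These two families therefore stay independent, and they determine $\sigma_{a-1}$ and $\sigma_b$, respectively. If $r=b$, then $\sigma_b$ is the known $\xi_b^{>G}$ plus $\xi_{b+1}^{>G}$, which is independent of $(W,Z,\sigma_{a-1})$. The case $r=a-1$ is symmetric. This proves the claim, so~\eqref{eq:partial} is nonnegative.

\step{Nonnegative weights.}
For each $B$, keep the weights $\mu_h(B)$ with $h\le G$, and move all the weight above $G$ to the height $\min\{P(B),T\}$. Call the result $\lambda_h(B)$. These are translation-invariant segment weights. Since~\eqref{eq:partial} is nonnegative, they are nonnegative and satisfy
\begin{equation}\label{eq:push}
\sum_{y<h\le T}\lambda_h(B)\ge\sum_{y<h\le T}\mu_h(B),\quad\text{with equality if }y\le F(B^\pm).
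\end{equation}

We record three consequences. First, let $f_r\le y\le T$. Every $B$ that meets $\{r,r+1\}$ has $F(B^\pm)\ge f_r$. Subtracting~\eqref{eq:push} at $y$ from the equality at $f_r$, and using~\eqref{eq:mobius}, gives
\begin{align}
\sum_{f_r<h\le y}\ \sum_{B\cap\{r,r+1\}\ne\emptyset}\lambda_h(B)
&\le\sum_{f_r<h\le y}\bigl(\gamma_h(\{r\})+\gamma_h(\{r+1\})-\gamma_h([r:r+1])\bigr)\notag\\
&=H(\sigma_r\cond\xi_r^{>y},\xi_{r+1}^{>y}).\label{eq:A}
\end{align}
The last step is the identity $H(U)+H(U')-H(U\cond U+U')=H(U+U')$ for independent $U,U'$. It is applied to the parts of $\xi_r,\xi_{r+1}$ at heights in $(f_r,y]$, conditionally on their parts above $y$.

Second, for $y\le T$,
\begin{equation}\label{eq:B}
\sum_{y<h\le T}\ \sum_{B\ni i}\lambda_h(B)\ge\sum_{y<h\le T}\gamma_h(\{i\})=H(\xi_i^{>y}\cond\xi_i^{>T}).
\end{equation}
Third, if the interval $B'$ has endpoints $i\ne j$ and $F(B')\le y\le T$, then
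\begin{equation}\label{eq:C}
\sum_{y<h\le T}\ \sum_{B\ni i,\,B\not\ni j}\lambda_h(B)\ge\sum_{y<h\le T}\bigl(\gamma_h(\{i\})-\gamma_h(B')\bigr)=I(\xi_i^{>y};\sigma_{B'}\cond\xi_i^{>T}).
\end{equation}

\step{The case $\delta\ne0$.}
Here $T=\infty$, and the conditioning on $\xi_i^{>T}$ is void. Inequality~\eqref{eq:decS} follows from~\eqref{eq:A} with $y=f_r+x$, because $\sigma_r^{>y}$ is a function of $(\xi_r^{>y},\xi_{r+1}^{>y})$.

For~\eqref{eq:decV}, fix a position $i$ of sender $k$, and let $o=P_i-N_{kk}$ and $y=o+x$. Consider a segment $(B,h)$ with $i\in B$ and $h>y$. Exposure at level $x+1$ is tested by lowering the segment to height $y+1$. The member at position $i$ fails the test exactly when its component is then adjacent to a gap $r$ of receiver $k$ with $f_r=o$.

There is at most one such gap. If there is one, let $j$ be the element of $\{r,r+1\}$ nearer to $i$, and let $B'$ have endpoints $i$ and $j$. The test fails if and only if $j\in B$ and $F(B')\le y$.

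If there is no such gap, or if $F(B')>y$, then~\eqref{eq:B} bounds the left side of~\eqref{eq:decV} from below by $H(\xi_i^{>y})\ge I(X_k;Y_k^{>x})$. Otherwise~\eqref{eq:C} bounds it from below by
\begin{align}
I(\xi_i^{>y};\sigma_{B'})&\ge I\bigl(\xi_i^{>y};(\xi_i+\xi_j)^{>y}\bigr)\label{eq:char2}\\
&\ge I\bigl(\xi_i^{>y};(\xi_i+\xi_r+\xi_{r+1})^{>y}\bigr)=I(X_k;Y_k^{>x}).\notag
\end{align}
Step~\eqref{eq:char2} holds because, over $\F$, the components of $\sigma_{B'}$ add up to $\xi_i+\xi_j$ above $y$. The next step adds an independent signal. This proves the lemma for $\delta\ne0$.

\step{The case $\delta=0$.}
Now each sender $l$ has a single ceiling $P_l$ and each receiver $k$ has a single floor, which we call $\phi_k$. Relabel the users cyclically so that $T=\phi_3$. Identify $\xi_1,\xi_2,\xi_3$ with the inputs, so that $S_k=(\sum_{l\ne k}\xi_l)^{>\phi_k}$. We keep the segment weights and add two more families of chains.

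The first family accounts for the heights above $T$, where the cross graph may contain cycles. Let $U_l=\xi_l^{>T}$, and let $U_E=\sum_{l\in E}U_l$ for a set $E$ of users. Put $\kappa_{ll'}=H(U_l)+H(U_{l'})-H(U_l+U_{l'})\ge0$, and let $\kappa$ be the least of these three numbers. For distinct $k,l,l'$, define
\[
\omega_{123}=\kappa,\qquad\omega_{ll'}=\kappa_{ll'}-\kappa,\qquad\omega_k=H(U_k)-\kappa_{kl}-\kappa_{kl'}+\kappa.
\]
We claim that
\begin{equation}\label{eq:single}
\omega_k\ge I(U_k;U_{123})=H(U_{123})-H(U_{ll'})\ge0.
\end{equation}
If $\kappa=\kappa_{kl}$, then $\omega_k=I(U_k;U_{kl'})$ and the claim is data processing. The case $\kappa=\kappa_{kl'}$ is symmetric. If $\kappa=\kappa_{ll'}$, the claim reads $H(U_{123})+H(U_k)\le H(U_{kl})+H(U_{kl'})$. This known inequality~\cite{KV} is the statement $I(U_l;U_{123})\le I(U_l;U_{kl})$.

Let $w(Q)=\sum_{E\cap Q\ne\emptyset}\omega_E$. By construction $w(Q)=H(U_Q)$ for $|Q|\le2$, and by~\eqref{eq:single}, $w(\{1,2,3\})\ge H(U_{123})$. Give weight $\omega_E$ to the levels of the users in $E$ at height $P(E)=\min_{l\in E}P_l$. If $P_l\le T$, then $w(\{l\})=0$. Hence every set of positive weight lies above $T$ and is a chain. For $y\ge T$ and $\Lambda=\{l:P_l\le y\}$, we have
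\begin{equation}\label{eq:D}
\sum_{E\cap Q\ne\emptyset,\ P(E)>y}\omega_E=w(Q\cup\Lambda)-w(\Lambda)\ge H(U_Q^{>y}).
\end{equation}
For $|\Lambda|=3$, both sides vanish. Otherwise the difference is at least $H(U_{Q\cup\Lambda})-H(U_\Lambda)=I(U_{Q\setminus\Lambda};U_{Q\cup\Lambda})$, and $U_Q^{>y}$ is a function of each of these two arguments.

The second family has two singletons. For $\{k,k'\}=\{1,2\}$, give the level of sender $k$ at height $T$ the weight
\[
\rho_k=I(U_k;S_{k'}\cond S_{k'}^{>T})=H(S_{k'}\cond S_{k'}^{>T})-H(S_{k'}\cond U_k,U_3).
\]
Here and in the next paragraph, $S_{k'}$ is indexed by the common heights. If $\rho_k>0$, then $\phi_{k'}<T<P_k$, so the level exists. Its only neighbor belongs to receiver $k'$.

We verify~\eqref{eq:decS} at any receiver $k'$, with $y=\phi_{k'}+x$. If $y<T$, only segments contribute, and~\eqref{eq:A} applies. If $y\ge T$, then by~\eqref{eq:A} at height $T$, the segments and the second family contribute at most $H(S_{k'}\cond S_{k'}^{>T})$. (For $k'=3$ they contribute nothing.) By~\eqref{eq:D}, with $Q$ the two interferers, the first family contributes at most $H(S_{k'}^{>T})-H(S_{k'}^{>y})$. The total is at most $H(S_{k'}\cond S_{k'}^{>y})$, as required.

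It remains to verify~\eqref{eq:decV}. Let $o=P_k-N_{kk}$ and $y=o+x$. A member of user $k$ in a chain above height $y$ is exposed at level $x+1$, unless $o=\phi_k$ and it still collides with another member at height $y+1$. There are three cases.
\begin{itemize}
\item Suppose that $o\ne\phi_k$, or that both other receivers have floors above $y$. Then all such members are exposed. By~\eqref{eq:B} and~\eqref{eq:D}, their weight is at least $H(\xi_k^{>y})\ge I(X_k;Y_k^{>x})$.
\item Suppose that $o=\phi_k$ and $y\ge T$, so that $Y_k^{>x}=U_{123}^{>y}$. If $P_k\le y$, the right side of~\eqref{eq:decV} is zero. Otherwise the singleton of weight $\omega_k$ is exposed, and~\eqref{eq:single} applies.
\item In the remaining case, $o=\phi_k\le y<T$, so $\{k,k'\}=\{1,2\}$ with $\phi_{k'}\le y$. A member is exposed whenever its chain omits user $3$. Such chains have weight $H(U_k)-\kappa_{k3}=I(U_k;S_{k'}^{>T})$ in the first family and $\rho_k$ in the second. Segments cannot cross the gap between users $1$ and $2$, so by~\eqref{eq:C} they add at least $I(\xi_k^{>y};S_{k'}\cond U_k)$. The total is at least
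\[
I(\xi_k^{>y};S_{k'})\ge I\bigl(\xi_k^{>y};(\xi_k+\xi_3)^{>y}\bigr)\ge I(X_k;Y_k^{>x}).
\]
\end{itemize}
This completes the proofs of Lemma~\ref{lem:dec} and Theorem~\ref{thm:main}.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:nonres}}\label{sec:nonres}
\begin{IEEEproof}[Proof of achievability]
Let $\lambda_A$ be the measure of the set of $z\in(0,1)$ for which $A$ is a component of $\{(l,t):t<N,\ a_l(t)>z\}$. The chains containing $(l,t)$ have total weight $a_l(t)$. For each $z$, at most one component is adjacent to $[k,u]$, so the chains adjacent to this level have total weight $\max_{l\ne k}a_l(N_{lk}-u)$. Without resonance, a member $(k,t)$ is exposed at every level $u\le N_{kk}-t$. Thus~\eqref{eq:nonres} coincides with~\eqref{eq:region}, and Section~\ref{sec:ach} applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of converse]
Let $na_l(t)=H(X_{l,t}\cond X_{l,0},\dots,X_{l,t-1})$. By the chain rule, $I(X_k;Y_k^{>x})\le n\sum_{u>x}a_k(N_{kk}-u)$. For $l\ne k$, conditioning on all senders other than $l$ and on the levels of sender $l$ of depth less than $N_{lk}-u$ gives $H(S_{k,u}\cond S_k^{>u})\ge na_l(N_{lk}-u)$. Substituting these bounds into~\eqref{eq:fano}, which holds for any $K$, and letting $n\to\infty$ gives the result.
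\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:cyc}}\label{sec:cyc}
Here $N=L+p$. Describe an input level by its height $w=L-t$ at the intended receiver. It has an upper neighbor at height $w+p$ and a lower neighbor at height $w-m$, whenever these heights are positive. A chain has one member at each height of a progression $w_0,w_0+c,\dots,w_r\le L$, and the upper neighbor of one member is the lower neighbor of the next. We denote the progression by $\langle w_0,w_r\rangle$. It corresponds to three chains, which differ by a cyclic shift of the users.

\begin{IEEEproof}[Proof of converse]
Members of height $w\le0$ are never exposed, and removing them creates no new neighbors. We may therefore assume $w_0\ge1$. Let $D(x)$ be the number of members above height $x$, minus the number of neighbors at heights at most $x$. Then $\sum_k(v_k(A,x)-s_k(A,x))\le D(x)$. By Theorem~\ref{thm:main}, if $\sum_{i=1}^qD(x_i)\le0$ for every chain, the sum capacity is at most $\frac3q\sum_ix_i$. The following choices of $(x_i)$ give the six terms of $g$, in order.
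\begin{enumerate}
\item $(0,N)$. Every member has an upper neighbor.
\item $(m,L)$. Every member above $m$ has a lower neighbor of height at most $L-m$.
\item $(\max\{m,L-m\})$, for the same reason.
\item $(e,L)$. There are at least $r+1$ neighbors of height at most $L$, unless $w_0\le m$ and $w_r>L-p$. In that case there are $r$ of them. Since $w_0\equiv w_r\pmod c$, we then have $w_0\le e$, so at most $r$ members lie above $e$.
\item $(0,(J+1)c)$ for $e>m$. (For $e\le m$, the term $c-e$ is at least $p$.) If $w_0>m$, all $r+1$ lower neighbors are counted. Otherwise $w_r\le Jc+m$, and all upper neighbors are counted.
\item $(0,x_1,x_2,N)$ for $e<m$, where $x_1=\max\{m,e+p\}$ and $x_2=x_1+(J-1)c$. (For $e\ge m$, the last term of $g$ is at least $p$.) Here $J\ge1$, $x_1\ge m$, and $x_2\ge L-m$. Every member above $x_1$ has a lower neighbor of height at most $x_2$, and at most one member lies above $x_2$. Hence $D(x_1)+D(x_2)\le1$. If $w_0>m$, then $D(0)+D(N)=-1$. If $w_0\le m$, then $D(0)+D(N)=0$. In this case a member above $x_2$ forces $w_0\le e$, and the neighbor at $w_0+p\le x_1$ contributes a further $-1$. The four points add up to $2L+p+|e+p-m|$.
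\end{enumerate}
The bounds also hold with $L$ input levels, since this only restricts the codes.
\end{IEEEproof}

\begin{IEEEproof}[Proof of achievability]
We shorten the signatures so that only the top $L$ input levels are used. In a copy of $\langle w_0,w_r\rangle$ with $w_0\ge1$, draw $\theta_0,\dots,\theta_{w_0-1}\in\F^n$. The member at height $w$ carries one bit on the signature with $\theta_j$ at height $w-j$. Colliding members again produce identical received vectors. We give the three cyclic shifts of each chain the same weight. Each receiver then sees, with that weight, one desired vector for each member height and one interference vector for each neighbor height.

At a given receiver, the vectors of one chain have distinct leading levels. Indeed, a member and a neighbor have equal heights only if $p=0$ or $m=0$, and then they belong to different users. Order the vectors by leading level. Setting a single $\theta_j$ to one shows that condition (a) of Lemma~\ref{lem:pack} holds with window $(u-w_0,u]\cap[1:N]$ for the vector with leading level $u$.

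For (b), it suffices to distribute the weight of each vector over its window so that no level receives more than one. We regard level $u$ as the interval $(u-1,u]$. The rate per user is the sum over progressions of weight times number of members.

\step{Case $p\le m<e$.}
Give weight $c/2$ to $\langle m,m+Jc\rangle$. Each period $(jc,(j+1)c]$ holds two vectors, with windows $jc+(0,m]$ and $jc+(p,c]$. They fit into the two halves of the period. The rate is $(L+c-e)/2$.

\step{Case $p\le m$ and $e\le m$.}
Let
\[
\eta=\max\{0,g-|e+p-m|\},\qquad\tau=\tfrac12(e+g),\qquad\zeta=\tfrac12(c-\eta)-\tau.
\]
The definition of $g$ gives $\eta\le p-g$, and hence $\zeta\ge0$. Give weight $\tau$ to $\langle e,L\rangle$ and, if $J\ge1$, weight $\zeta$ to $\langle m,m+(J-1)c\rangle$. Relative to $jc$, period $j\in[0:J-1]$ holds the windows $(0,e]$ and $(p,p+e]$ with weight $\tau$, and the windows $(0,m]$ and $(p,c]$ with weight $\zeta$. We have
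\[
2\tau\le e+\min\{e,p\},\quad\tau+\zeta\le m,\quad2\tau+\zeta\le\max\{m,e+p\}\le m+\min\{e,p\},
\]
and $2\tau+2\zeta=c-\eta$. By Hall's theorem, the four weights fit and leave room $\eta$. The top interval $(Jc,N]$ holds only the first two windows and has room $p-g\ge\eta$ left.

If $\eta>0$, then $J\ge2$, because $|e+p-m|$ equals $|L-2m|$ for $J=1$ and $p$ for $J=0$. In that case, add $\langle2c+e,L\rangle$ and $\langle L,L\rangle$, each with weight $\eta/2$. Put their two vectors with leading level $N$ in the top interval. For the first progression, put the vectors at $jc+e$, $2\le j\le J$, and at $jc+e+p$, $1\le j<J$, in period $j-1$. For the singleton, put the vector at $L$ in period $J-1$ and the vector at $L-m$ in period $0$. Each period receives exactly $\eta$. The rate is $(J+1)\tau+J\zeta+J\eta/2=(L+g)/2$.

\step{Case $m<p$.}
Give weight one to the longest progression starting at each $w_0\in[1:m]$, and put each of its vectors on its leading level. This gives rate $Jm+\min\{e,m\}$ and leaves free the intervals $Z_j=(jc+m,jc+p]$, $j\in[0:J]$. If $J\ge1$, add $\langle c+e,L\rangle$ with weight $(p-m)/2$. Put its desired vector at $jc+e$ in $Z_{j-1}$ and its interference vector at $jc+e+p$ in $Z_j$. The rate is now $Jc/2+\min\{e,m\}$, which equals $(L+e)/2$ if $e\le m$.

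If $e>m$ and $J\ge1$, add $\langle L,L\rangle$ with weight $s=(\min\{e,p\}-m)/2$. Put its desired vector, together with weight $s$ of the other desired vector at $L$, in $(Jc+m,Jc+\min\{e,p\}]$. Its vector at $L-m$ takes the room vacated in $Z_{J-1}$. The two vectors at $N$ have total weight at most $p-m$. They fit in the rest of $Z_J$ together with $((J+1)c,N]$. The rate is $(L+\min\{m,c-e\})/2$.

If $e>m$ and $J=0$, let $s=(L+g)/2-m$. Nothing more is needed if $s\le0$. Otherwise $g\le\min\{|L-2m|,c-L\}$ implies $s\le L-2m$ and $2s\le p-m$. Add $\langle L,L\rangle$ with weight $s$, and put its vectors at $L-m$, $L$, and $N$ in $(m,m+s]$, $(m+s,m+2s]$, and $(c,N]$, respectively.

In every case the rate per user is at least $(L+g)/2$.
\end{IEEEproof}

\section{Final remarks}\label{sec:final}
The optimal receiver has the form proposed in~\cite{BE}: it ignores the saturated part of the combined interference and decodes the rest jointly with its message. What the three-user channel requires in addition is linear codes whose signatures are shared along chains. Lemma~\ref{lem:dec} shows that nonlinear codes cannot do better.

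Several cases remain open. The converse uses characteristic two in~\eqref{eq:char2}, and we do not know whether Theorem~\ref{thm:main} holds for resonant channels over fields of odd characteristic. The theorem also assumes inputs of full length $N$, as in~\cite{ADT}, and shorter inputs are treated here only in Theorem~\ref{thm:cyc}. Finally, for four or more user pairs with resonance, we have shown only that~\eqref{eq:region} is an inner bound. The cross graph can then branch, so the decomposition into intervals is no longer available.

\appendix[Proof of Lemma~\ref{lem:pack}]
For a subspace $V\subseteq\F^N$, let $Z(V)$ be the set of leading levels of its nonzero elements, so that $|Z(V)|=\dim V$. Let $E_i(V)$ be the space of coefficient vectors on $\mathcal F_i$ for which every instance of the corresponding combination lies in $V$. It has a basis whose elements have distinct last nonzero coordinates. By (a), the vector $z$ at each such coordinate satisfies $W(z)\subseteq Z(V)$. Hence (b) gives
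\begin{equation}\label{eq:dim}
\sum_i\lambda_i\dim E_i(V)\le\dim V.
\end{equation}

Now fix a nontrivial combination of all vectors in all copies. The instances of its part in any one copy form a subspace of $\F^N$. Let $V$ be the sum of these subspaces, which is nonzero by (a). After the random substitution, the values of the combination at the $n$ time indices are independent and uniform on $V$. The combination therefore vanishes with probability $2^{-n\dim V}$.

By~\eqref{eq:dim}, at most $2^{(1-\eps)n\dim V}$ combinations give rise to a particular $V$. The probability of a linear dependence is thus at most $\sum_{V\ne0}2^{-\eps n\dim V}$. The number of terms does not depend on $n$, so the sum tends to zero.\hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{ADT} A.~S. Avestimehr, S.~N. Diggavi, and D.~N.~C. Tse, ``Wireless network information flow: A deterministic approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
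\bibitem{EC} A.~El Gamal and M.~H.~M. Costa, ``The capacity region of a class of deterministic interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~28, 1982.
\bibitem{BT} G.~Bresler and D.~Tse, ``The two-user Gaussian interference channel: A deterministic view,'' \emph{Eur. Trans. Telecommun.}, vol.~19, 2008.
\bibitem{BPT} G.~Bresler, A.~Parekh, and D.~N.~C. Tse, ``The approximate capacity of the many-to-one and one-to-many Gaussian interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{JV} S.~A. Jafar and S.~Vishwanath, ``Generalized degrees of freedom of the symmetric Gaussian $K$ user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{BVE} B.~Bandemer, G.~Vazquez-Vilar, and A.~El Gamal, ``On the sum capacity of a class of cyclically symmetric deterministic interference channels,'' in \emph{Proc. ISIT}, 2009, arXiv:0901.4068.
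\bibitem{Geng} C.~Geng, N.~Naderializadeh, A.~S. Avestimehr, and S.~A. Jafar, ``On the optimality of treating interference as noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{Chen} J.~Chen, ``Multi-layer interference alignment and GDoF of the $K$-user asymmetric interference channel,'' arXiv:1910.12997, 2019.
\bibitem{BE} B.~Bandemer and A.~El Gamal, ``Interference decoding for deterministic channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011, arXiv:1001.4588.
\bibitem{EK} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.
\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{NM} U.~Niesen and M.~A. Maddah-Ali, ``Interference alignment: From degrees of freedom to constant-gap capacity approximations,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
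\bibitem{EO} R.~H. Etkin and E.~Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{WGJ} C.~Wang, T.~Gou, and S.~A. Jafar, ``Subspace alignment chains and the degrees of freedom of the three-user MIMO interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{BCT} G.~Bresler, D.~Cartwright, and D.~Tse, ``Geometry of the 3-user MIMO interference channel,'' arXiv:1110.5092, 2011.
\bibitem{MCJ} H.~Maleki, V.~R. Cadambe, and S.~A. Jafar, ``Index coding---an interference alignment perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{Jafar} S.~A. Jafar, ``Topological interference management through index coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{Ruzsa} I.~Z. Ruzsa, ``Sumsets and entropy,'' \emph{Random Structures Algorithms}, vol.~34, 2009.
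\bibitem{Tao} T.~Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, 2010.
\bibitem{CEH} D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer, ``Stability of persistence diagrams,'' \emph{Discrete Comput. Geom.}, vol.~37, 2007.
\bibitem{KV} V.~A. Kaimanovich and A.~M. Vershik, ``Random walks on discrete groups: Boundary and entropy,'' \emph{Ann. Probab.}, vol.~11, 1983.
\end{thebibliography}

\end{document}
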